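\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{prop}[Thm]{Proposition}
\newtheorem{lem}[Thm]{Lemma}
\newtheorem{cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[Thm]{Definition}
\newtheorem{example}[Thm]{Example}

\newcommand{\ot}{\otimes}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\str}{\mathrm{str}}
\newcommand{\fC}{f\mathcal C}
\newcommand{\Csg}{C_{sg}}
\newcommand{\D}{\mathcal D}

\begin{document}
\title{The cyclic Deligne conjecture for Tate--Hochschild cochains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be a symmetric algebra, possibly differential graded. We prove that the cellular chains of framed cacti, a model of the framed little 2-discs operad, act on the singular Hochschild complex of $A$. This answers a question of Zhengfang Wang. For ungraded algebras we also obtain an action of Sullivan chord diagrams of every genus.
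\end{abstract}

\section{Introduction}

Deligne's conjecture, now a theorem, asserts that a chain model of the little 2-discs operad acts on the Hochschild cochains of an associative algebra. According to its cyclic version, established by Kaufmann \cite{Ka} and by Tradler and Zeinalian \cite{TZ}, the action extends to the framed little 2-discs when the algebra is symmetric. Both statements belong to the theory of operads. McClure and Smith \cite{MS} obtained the first for every operad with multiplication. For cyclic operads with multiplication, Menichi \cite{Me} proved the second in cohomology and Salvatore \cite{Sa} proved it topologically. In Salvatore's proof a cactus carrying special points is turned into a planar tree, whose vertices are labelled by elements of the operad, and the labels are composed. Chain versions are due to Batanin and Berger \cite{BB} and to Ward \cite{Wd}.

The {\em Tate--Hochschild cohomology} of an algebra $A$ is the graded endomorphism ring of $A$ in the singularity category of bimodules. It lives in all integer degrees, and for symmetric algebras it joins Hochschild cohomology to Hochschild homology. Wang \cite{Wa} constructed the {\em singular Hochschild complex} $\Csg(A)$ that computes it, and made the chains of spineless cacti act on this complex. For symmetric $A$ he showed that the cohomology is a Batalin--Vilkovisky (BV) algebra. In the introduction of \cite{Wa} he asked whether $\Csg(A)$ is then an algebra over the framed little 2-discs operad. The BV structure was extended to dg algebras by Rivera and Wang \cite{RW}, with applications to string topology, and was computed for group algebras in \cite{LWZ}. These results concern the BV structure on cohomology. To our knowledge the question on the chain level has remained open.

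We answer it affirmatively (theorem \ref{main}). The action is strict, it is defined on Wang's complex itself, and it extends both Wang's action and Kaufmann's. It exists over any commutative ground ring and for dg algebras. For ungraded algebras over a field we go further and make Sullivan chord diagrams act, with any genus and any positive numbers of inputs and outputs (theorem \ref{genus}).

The difficulty is that singular cochains have several outputs, so $\Csg(A)$ does not come as the Hochschild complex of an operad. We write it as $L\ot A$, with $L$ a Leavitt algebra, and regard its elements as noncommutative functions. Their Taylor coefficients lie in a cyclic operad with multiplication $O$, to which the construction by labelled trees applies. We then show that the Taylor series form the largest subcomplex of the Hochschild complex of $O$ that vanishes on a certain subalgebra. Cacti preserve this condition, because a special point in general position lies on an input of a lobe.

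Several ingredients have earlier sources. Leavitt algebras entered the subject in \cite{CLW,CW}. Our Taylor expansion is a localized form of Lowen's characteristic morphism \cite{Lo}, and its coefficients are the free difference quotients of \cite{Vo}. Recognizing functions as flat formal series is the idea of Fedosov's construction \cite{Fe}.

There is also a possible categorical approach. Xi and Zhang \cite{XZ} recently proved Keller's conjecture \cite{Ke} for split finite-dimensional algebras, so for these algebras $\Csg(A)$ is equivalent to the Hochschild complex of the singularity category. Brav and Rozenblyum \cite{BR} proved the cyclic Deligne conjecture for Calabi--Yau categories. Together with a suitable Calabi--Yau structure, these theorems should give a statement up to homotopy in the split case. We use neither of them.

Sections \ref{cacti} and \ref{singular} recall the action of cacti and the singular complex. In section \ref{operad} we build the operad $O$, and in section \ref{taylor} we study Taylor series. The main theorem and some examples are in section \ref{deligne}, and section \ref{higher} treats higher genus. The appendix compares our operations with Wang's.

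\section{Cyclic operads and cacti} \label{cacti}

We work with graded modules over a commutative ring $k$. Differentials have degree $1$, and the Koszul sign rule applies to all tensor products of maps and all commutators.

\begin{defi}
Let $B$ be a dg algebra and $H$ a dg bimodule. Let $s:B\to sB$ be the suspension, of degree $-1$, and let $\tau=s^{-1}$. The {\em Hochschild complex} is
$$CH(B,H)=\prod_{n\ge0}\Hom((sB)^{\ot n},H).$$
We write $\phi_n$ for the component of arity $n$ of $\phi$. The cup product is convolution, and $\tau$ is a cochain of arity one. The bar differential $\partial$ is the coderivation of the tensor coalgebra on $sB$ determined by
\begin{equation}\label{bar}
d_B\tau+\tau\partial+\tau\cup\tau=0 .
\end{equation}
Put $\partial^*\phi=-(-1)^{|\phi|}\phi\partial$. The differential is $D\phi=d_H\phi+\partial^*\phi+[\tau,\phi]$. For $\psi_j\in CH(B,B)$ the {\em braces} are
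$$\phi\{\psi_1,\dots,\psi_h\}=\sum\phi\circ(1^{\ot i_0}\ot s\psi_1\ot1^{\ot i_1}\ot\dots\ot s\psi_h\ot1^{\ot i_h}).$$
\end{defi}

\begin{defi}
A {\em dg cyclic operad with multiplication} is a non-symmetric dg operad $O$ with the following data. There are cocycles $\mu\in O(2)$ and $\eta\in O(0)$ of degree zero, such that $\mu$ is associative with unit $\eta$. Each complex $O(n)$ has an automorphism $t$ with $t^{n+1}=1$. It fixes $\mu$ and the identity operation, and for $\psi\in O(n)$
\begin{align*}
t(\phi\circ_i\psi)&=t\phi\circ_{i-1}\psi &&(i>1),\\
t(\phi\circ_1\psi)&=(-1)^{|\phi||\psi|}\,t\psi\circ_n t\phi &&(n\ge1).
\end{align*}
\end{defi}

The Hochschild complex of $O$ is $CH(O)=\prod_nO(n)[-n]$. A cochain is {\em normalized} if it vanishes when $\eta$ is inserted in any input. If $O$ is a dg suboperad of the endomorphism operad $\End_B$ containing the product and the unit, then the suspension isomorphisms make $CH(O)$ a subcomplex of $CH(B,B)$, closed under cup product and braces.

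\begin{defi}
A {\em symmetric dg algebra} is a dg algebra $A$ with a finite homogeneous $k$-basis $1,a_1,\dots,a_r$ and a homogeneous map $\tr:A\to k$, of any degree, such that $\tr$ kills boundaries and commutators and the pairing $\tr(ab)$ is perfect. We exclude the trivial case $r=0$.
\end{defi}

\begin{example}\label{endo}
For a symmetric dg algebra $A$ the operad $\End_A$ is cyclic. One identifies $\psi\in\End_A(n)$ with the form $\tr(\psi(b_1,\dots,b_n)b_{n+1})$, and $t$ rotates the $n+1$ arguments.
\end{example}

Let $\fC$ be Kaufmann's dg operad of cellular chains on normalized cacti with spines \cite{Ka}. It is equivalent to the chain operad of the framed little 2-discs. We shall use the following chain version of Salvatore's theorem.

\begin{Thm}[\cite{Ka,BB,Wd}] \label{known}
The operad $\fC$ acts on the normalized Hochschild complex of every dg cyclic operad with multiplication. The suboperad of spineless cacti is generated by the cells that act as the cup product and the braces.
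\end{Thm}

We need to know the shape of the action. Let $c$ be a cell with $q$ lobes. Put $n$ special points on the cactus, away from the base point, the intersection points and the spines. This gives a planar rooted tree with $n$ leaves. The vertex of the $j$-th lobe is labelled by a component of $\phi_j$, rotated by a power of $t$ so that its original output lies at the spine. If nothing else is attached at the spine, $\eta$ is inserted there. The remaining vertices are labelled by iterated multiplications. The arity $n$ component of the operation $\Phi_c(\phi_1,\dots,\phi_q)$ is the signed sum of the composites of these trees, over the finitely many combinatorial positions of the special points. We record three consequences.

\begin{enumerate}
\item[(a)] In each term, every leaf is attached directly to one of the original inputs of some $\phi_j$.
\item[(b)] The operations $\Phi_c$ do not involve the differential of $O$. They commute with morphisms of graded cyclic operads with multiplication.
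\item[(c)] The one-dimensional cell with one lobe acts by an operator $\Delta$ with $(\Delta\phi)_0=\pm\, t\phi_1\circ_1\eta$. The sign depends only on the degree. For $O=\End_A$ the operator $\Delta$ is dual to Connes' operator.
\end{enumerate}

\section{The singular Hochschild complex} \label{singular}

From now on $A$ is a symmetric dg algebra. Let $V=s(A/k)$ and let $\pi:A\to V$ be the projection, of degree $-1$. The elements $v_i=\pi a_i$ form a basis of $V$, with dual basis $v_i^*$. For a dg bimodule $M$ we write
$$C(A,M)=\bigoplus_m\Hom(V^{\ot m},M)\subset CH(A,M).$$

Let $\Omega$ be the suspension of the bimodule of noncommutative 1-forms. As a right module it is $V\ot A$, and the universal derivation $\theta(v)=v\ot1$ is a cocycle of degree zero in $C(A,\Omega)$. The tensor powers of $\Omega$ over $A$ are $\Omega^p=V^{\ot p}\ot A$, and $\theta\cup x=1_V\ot x$.

\begin{defi}[\cite{Wa,RW}]
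The {\em singular Hochschild complex} is
$$\Csg(A)=\mathrm{colim}_p\,C(A,\Omega^p),$$
with transition maps $x\mapsto1_V\ot x$. We write $\widehat\Csg(A)$ for the complex obtained by using products over $m$ instead of sums.
\end{defi}

The two complexes coincide if $A/k$ lies in degrees $\le0$ or in degrees $\ge2$, in particular for ordinary algebras. We follow the right-handed convention of \cite{CLW}. The convention of \cite{Wa} is its mirror image, obtained by passing to $A^{op}$ and reflecting cacti.

\begin{defi}
The {\em Leavitt algebra} of $V$ is
$$L=\mathrm{colim}_p\bigoplus_m\Hom(V^{\ot m},V^{\ot p}),$$
with transition maps $g\mapsto1_V\ot g$. Its product is composition of suitable representatives. We denote by $\alpha_i,\beta_i\in L$ the maps $v_i^*:V\to k$ and $v_i:k\to V$, and by $T=\bigoplus_m\Hom(V^{\ot m},k)$ the free subalgebra on the $\alpha_i$.
\end{defi}

Thus $\Csg(A)=L\ot A$ and $C(A,A)=T\ot A$ as graded modules.

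\begin{lem}\label{leavitt}
\begin{enumerate}
\item The algebra $L$ is presented by the relations $\alpha_i\beta_j=\delta_{ij}$ and $\sum_i\beta_i\alpha_i=1$. It is a free $k$-module, with $T$ as a direct summand.
\item An $L$-module structure on a graded module $N$ amounts to an isomorphism $\omega:N\to N\ot V$ of degree zero. The element $g:V^{\ot m}\to V^{\ot p}$ acts by
$$g[\omega]=(\omega^p)^{-1}(1\ot g)\,\omega^m,\qquad\text{where }\ \omega^m=(\omega\ot1^{\ot m-1})\cdots(\omega\ot1)\,\omega .$$
\item A homogeneous derivation from $L$ to a bimodule is determined by its values on the $\alpha_i$. These can be arbitrary elements of the appropriate degrees.
\end{enumerate}
\end{lem}

\begin{proof}
The relations hold in $L$. The first one reduces each nonzero monomial to the form $\beta_I\alpha_J$, and the second one allows us to increase the length of $I$. The monomials with $|I|=p$ are, up to sign, the matrix units of $\bigoplus_m\Hom(V^{\ot m},V^{\ot p})$. Hence there are no further relations. The transition maps are injective with free cokernel, since $1_V$ belongs to a basis of $\End(V)$. This proves (1).

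For (2) put $\omega=\sum(1\ot v_i)\alpha_i$. The relations say exactly that $\sum\beta_i(1\ot v_i^*)$ is inverse to $\omega$. The formula for $g[\omega]$ is checked on matrix units, using $(\omega\ot1)(1\ot g)=(1\ot1\ot g)(\omega\ot1)$.

For (3), note that a derivation is a homomorphism into a square-zero extension, lifting the identity. The relations say that the row $(\beta_i)$ is inverse to the column $(\alpha_i)$, and a square-zero perturbation of an invertible matrix has a unique inverse.
\end{proof}

\medskip
{\em Wang's operations}

The cup product of $\Csg(A)$ is the product of the algebra $L\ot A$. To write the braces, let $\sigma$ be the endomorphism $g\mapsto g\ot1_V$ of $L$. For $y:V^{\ot m'}\to V^{\ot p'}\ot A$ let $\bar y\in L$ be the map $(1\ot\pi)y:V^{\ot m'}\to V^{\ot p'+1}$. For $x:V^{\ot m}\to V^{\ot p}\ot A$ one sets
\begin{equation}\label{wang}
x\{y_1,\dots,y_h\}=\sum(-1)^{\epsilon}\,\sigma^{i_1}(\bar y_1)\cdots\sigma^{i_j}(\bar y_j)\cdot x\cdot\sigma^{i_{j+1}}(\bar y_{j+1})\cdots\sigma^{i_h}(\bar y_h).
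\end{equation}
The sum runs over $0\le j\le h$, over $0\le i_1\le\dots\le i_j<p$ and over $m>i_{j+1}>\dots>i_h\ge0$, and $\epsilon=j+|x|(|\bar y_1|+\dots+|\bar y_j|)$. So the last $h-j$ cochains are grafted to distinct inputs of $x$, and the first $j$ are applied to its outputs, with repetitions allowed. This is the formula of \cite{Wa} and \cite[Section 8]{CLW}, with the cactus diagrams written as products. Wang's action of spineless cacti is the one generated by these operations.

\section{A cyclic operad with Leavitt coefficients} \label{operad}

Put $\gamma_1=\sum a_i\alpha_i\in L\ot A$. Here and below we regard the two factors of a tensor product of algebras as commuting subalgebras. The element $\gamma_1$ has degree $1$.

\begin{lem}\label{module}
There are a free $L$-module $N$, containing $L$ as a summand, and an element $\gamma_0$ of degree $1$ in $E=\End_k(N)$, such that $\gamma=\gamma_0+\gamma_1\in E\ot A$ satisfies
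\begin{equation}\label{mc}
d_A\gamma+\gamma^2=0 .
\end{equation}
Moreover $[\gamma_0,L]\subset L$.
\end{lem}

\begin{proof}
Let $N$ be the algebra obtained by freely adjoining to $L$ a generator $z$ of degree $1$. Then $N=\bigoplus_{j\ge0}L\ot(kz\ot L)^{\ot j}$ is a free left $L$-module. By lemma \ref{leavitt}(3) there is a unique derivation $d$ of $N$ such that $\zeta=z+\gamma_1\in N\ot A$ satisfies
$$d\zeta=-d_A\zeta-\zeta^2 .$$
Applying $d$ again gives $d^2\zeta=0$, as for the cobar construction. Hence the derivation $d^2$ vanishes on $z$ and on the $\alpha_i$, and so $d^2=0$. Take for $\gamma_0$ the sum of $d$ and of left multiplication by $z$. Then $d_A\gamma+\gamma^2=d_A\zeta+d\zeta+\zeta^2=0$.

Projecting \eqref{mc} to $E\ot(A/k)$ shows that $[\gamma_0,\alpha_i]\in T$. By lemma \ref{leavitt}(3) the derivation $[\gamma_0,-]:L\to E$ takes values in $L$.
\end{proof}

We obtain a dg algebra
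$$B=E\ot A,\qquad d_B=d_A+[\gamma,-].$$
It contains $E$ as a graded subalgebra, but not as a subcomplex. In fact the following holds.

\begin{lem}\label{span}
We have $B=E+d_B(E)$.
\end{lem}

\begin{proof}
For $e\in E$ we have $d_Be=[\gamma_0,e]+\sum a_i[\alpha_i,e]$. So it suffices to show that the commutators $[e,\alpha_i]$ can be prescribed. By lemma \ref{leavitt}(3) any prescribed values are those of a derivation $\xi:L\to E$. Choose an $L$-basis of $N$, and define $e(ln)=\xi(l)n$ for $l\in L$ and $n$ in the basis. The Leibniz rule gives $[e,l]=\xi(l)$ for all $l\in L$.
\end{proof}

\begin{defi}
Let $O(n)=L^{\ot n+1}\ot\End_A(n)$. The element $l_0\ot\dots\ot l_n\ot\psi$ acts on $B$ by
$$(e_1\ot b_1,\dots,e_n\ot b_n)\mapsto\pm\,l_0e_1l_1\cdots e_nl_n\ot\psi(b_1,\dots,b_n),$$
with the Koszul sign.
\end{defi}

One can picture the coefficients $l_j$ in the $n+1$ corners of a corolla. The map $O(n)\to\End_B(n)$ is injective. Indeed, take for $e_j$ the rank one operator $n'\mapsto\lambda_j(n')1$, where $\lambda_j$ is a functional on $N$. Then $l_0e_1l_1\cdots e_nl_n$ sends $1\in N$ to $\pm\lambda_1(l_1)\cdots\lambda_n(l_n)\,l_0$, and these values determine an element of $L^{\ot n+1}$.

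Let $B_{fin}\subset B$ be the dg ideal spanned by the elements $e\ot b$ with $e$ of rank one. The supertrace on $N$ gives a map $\Tr=\str\ot\tr:B_{fin}\to k$. It kills $[B_{fin},B]$, and therefore also $d_B(B_{fin})$. An element $g\in B$ is zero as soon as $\Tr(gf)=0$ for all $f\in B_{fin}$.

\begin{prop}\label{cyclic}
The collection $O$ is a dg suboperad of $\End_B$, and a dg cyclic operad with multiplication. Its rotation is
\begin{equation}\label{rot}
t(l_0\ot\dots\ot l_n\ot\psi)=\pm\,l_1\ot\dots\ot l_n\ot l_0\ot t\psi,
\end{equation}
with the Koszul sign.
\end{prop}

\begin{proof}
Clearly $O$ is closed under composition and contains the product and the unit of $B$. The differential of $\End_B$ is the commutator with
$$d_B=d_A+[\gamma_1,-]+[\gamma_0,-].$$
The first two summands belong to $O(1)$. The commutator with the third one applies $[\gamma_0,-]$ to each coefficient $l_j$ in turn, so it preserves $O$ by lemma \ref{module}.

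For $\phi\in O(n)$ consider the form
$$\tilde\phi(f_1,\dots,f_{n+1})=\Tr(\phi(f_1,\dots,f_n)f_{n+1}).$$
It is defined whenever at least one $f_j$ lies in $B_{fin}$, and it determines $\phi$. The cyclic invariance of $\str$ shows that \eqref{rot} is equivalent to
$$\widetilde{t\phi}(f_1,\dots,f_{n+1})=\pm\,\tilde\phi(f_{n+1},f_1,\dots,f_n),$$
again with the Koszul sign. Hence $t^{n+1}=1$, and $t$ fixes the product and the identity. It commutes with the differential because $\Tr\circ d_B=0$.

To check the composition axioms, we evaluate with last argument $f\in B_{fin}$ and omit Koszul signs. For $i>1$ the forms of $t(\phi\circ_i\psi)$ and $t\phi\circ_{i-1}\psi$ agree directly. For $i=1$ and $\psi\in O(n)$, the form of $t(\phi\circ_1\psi)$ is
$$\tilde\phi(\psi(f,f_1,\dots,f_{n-1}),f_n,\dots)=\Tr\big(t\phi(f_n,\dots)\,\psi(f,f_1,\dots,f_{n-1})\big).$$
Exchanging the two factors gives $\widetilde{t\psi}(f_1,\dots,f_{n-1},t\phi(f_n,\dots),f)$. This is the form of $t\psi\circ_nt\phi$.
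\end{proof}

\section{Taylor series} \label{taylor}

We consider multilinear cochains on $sB$ with values in $\Hom(N\ot U,N\ot U')$, for varying graded modules $U$ and $U'$. They are composed by convolution, and linear maps are regarded as cochains of arity zero. If $U$ is free of finite rank we identify $E\ot U$ with $\Hom(N,N\ot U)$. For $f\in B$ we put $\bar f=(1\ot\pi)f:N\to N\ot V$. Then $\bar\gamma$ is the isomorphism that defines the $L$-module structure of $N$. Set
$$\Gamma=\gamma+\tau\in CH(B,B),\qquad\omega=(1\ot\pi)\Gamma=\bar\gamma+\bar\tau .$$
The cochain $\omega$ has degree zero and is invertible, with
\begin{equation}\label{inverse}
\omega^{-1}=\sum_{j\ge0}(-\bar\gamma^{-1}\bar\tau)^j\,\bar\gamma^{-1}.
\end{equation}
As in lemma \ref{leavitt}(2), the formula $g[\omega]=(\omega^p)^{-1}(1\ot g)\omega^m$ defines an algebra homomorphism from $L$ to the $E$-valued cochains.

\begin{defi}
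The {\em Taylor series} of $x=g\ot a\in\Csg(A)$ is $\chi(x)=g[\omega]\ot a$. Equivalently, for $x:V^{\ot m}\to V^{\ot p}\ot A$,
\begin{equation}\label{chi}
\chi(x)=(\omega^p\ot1_A)^{-1}(1\ot x)\,\omega^m\in CH(B,B).
\end{equation}
\end{defi}

Expanding \eqref{inverse} and \eqref{chi} in the basis of $V$ shows that $\chi(x)\in CH(O)$. Its component of arity zero is $x$ itself, viewed in $O(0)=L\ot A$. In particular $\chi$ is injective.

\begin{lem}\label{chain}
The map $\chi:\Csg(A)\to CH(O)$ is a chain map.
\end{lem}

\begin{proof}
Let $M$ be a dg $A$-bimodule, free of finite rank over $k$. Then $E\ot M$ is a dg $B$-bimodule with differential $d_M+[\gamma,-]$. Hence the differential of $CH(B,E\ot M)$ is $d_M+\partial^*+[\Gamma,-]$. Adding \eqref{bar} and \eqref{mc} gives
\begin{equation}\label{bigmc}
d_A\Gamma+\partial^*\Gamma+\Gamma\cup\Gamma=0 .
\end{equation}
Write $S=(1\ot s)\Gamma$. For $x:(sA)^{\ot m}\to M$ put $x[\Gamma]=(1\ot x)S^m$. The map $x\mapsto x[\Gamma]$ commutes with $d_M$ and with cup products, and it sends the cochain $\tau$ of $A$ to $\Gamma$.

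It also commutes with $\partial^*$. Indeed \eqref{bigmc} gives $\partial^*S=(1\ot s)(d_A\Gamma+\Gamma\cup\Gamma)$. By \eqref{bar} for $A$, this is the component in $E\ot sA$ of $-(1\ot\partial_A)\sum_mS^m$. Since $\partial^*$ is a derivation and $\partial_A$ is a coderivation, it follows that
$$\partial^*\sum_mS^m=-(1\ot\partial_A)\sum_mS^m .$$
Therefore $\partial^*(x[\Gamma])=(\partial^*x)[\Gamma]$, and $x\mapsto x[\Gamma]$ is a chain map.

Now take $M=\Omega^p$. The cochain $\Theta=\theta^{\cup p}[\Gamma]$ is a cocycle of degree zero. Cup product with $\Theta$ is composition with $\omega^p\ot1_A$, so it is injective. For $x\in C(A,\Omega^p)$, formula \eqref{chi} says that $x[\Gamma]=\Theta\cup\chi(x)$. Applying $D$ gives $\Theta\cup\chi(Dx)=\Theta\cup D\chi(x)$, and we cancel $\Theta$.
\end{proof}

\begin{defi}
A cochain $\phi\in CH(O)$ is {\em horizontal} if it vanishes whenever one of its arguments lies in $E\subset B$. Equivalently $\phi_n\in L^{\ot n+1}\ot\Hom((A/k)^{\ot n},A)$ for all $n$. It is {\em basic} if $\phi$ and $D\phi$ are both horizontal.
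\end{defi}

Horizontal cochains are normalized, and basic cochains form a subcomplex.

\begin{prop}\label{basic}
The map $\chi$ is an isomorphism from $\Csg(A)$ onto the complex of basic cochains.
\end{prop}

\begin{proof}
The cochain $\chi(x)$ depends on an argument $f$ only through $\bar f$, so it is horizontal. By lemma \ref{chain} it is basic.

Conversely let $\phi$ be basic. After subtracting $\chi(\phi_0)$ we may assume that $\phi_0=0$. Suppose that $n\ge1$ and $\phi_{n-1}=0$. Then $(D\phi)_n$ consists only of the terms in which $d_B$ is applied to the value of $\phi_n$ or to one of its arguments. Evaluate it on $(e,f_2,\dots,f_n)$ with $e\in E$. The result is zero because $D\phi$ is horizontal. All terms but one vanish because $\phi$ is horizontal, and we are left with
$$\phi_n(d_Be,f_2,\dots,f_n)=0 .$$
Thus $\phi_n$ vanishes when its first argument lies in $E+d_B(E)$. By lemma \ref{span} we get $\phi_n=0$, and by induction $\phi=0$.
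\end{proof}

\begin{prop}\label{braces}
The map $\chi$ sends Wang's cup product and braces to the cup product and braces of $CH(O)$.
\end{prop}

The proof is in the appendix.

\section{The cyclic Deligne conjecture} \label{deligne}

\begin{Thm}\label{main}
Let $A$ be a symmetric dg algebra. Then the operad $\fC$ acts on $\Csg(A)$, in such a way that
\begin{enumerate}
\item spineless cacti act by Wang's operations;
\item the inclusion $C(A,A)\subset\Csg(A)$ is a morphism of $\fC$-algebras, for the usual action on Hochschild cochains.
\end{enumerate}
The action extends to $\widehat\Csg(A)$.
\end{Thm}

\begin{proof}
By proposition \ref{cyclic} and theorem \ref{known}, the operad $\fC$ acts on the normalized cochains of $O$. Let $c$ be a cell, and let $\phi_1,\dots,\phi_q$ be horizontal. By property (a), in each term of $\Phi_c(\phi_1,\dots,\phi_q)$ every argument is fed to an original input of some $\phi_j$. The $\End_A$-part of such a term is the composite of the $\End_A$-parts of the labels, by \eqref{rot}, so it vanishes when an argument is $1\in A$. Hence $\Phi_c(\phi_1,\dots,\phi_q)$ is horizontal.

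If the $\phi_j$ are basic, then every term on the right of
$$D\Phi_c(\phi_1,\dots,\phi_q)=\Phi_{\partial c}(\phi_1,\dots,\phi_q)+\sum_j\pm\,\Phi_c(\phi_1,\dots,D\phi_j,\dots,\phi_q)$$
is horizontal as well. So the basic cochains form an $\fC$-subalgebra. Proposition \ref{basic} transports the action to $\Csg(A)$, and proposition \ref{braces} gives (1). Explicitly,
\begin{equation}\label{action}
\Phi_c(x_1,\dots,x_q)=\Phi_c(\chi x_1,\dots,\chi x_q)_0 .
\end{equation}
In words, one labels the lobes by Taylor coefficients and composes along the tree with no leaves. This formula takes place in tensor powers of $L$ and $A$, and does not depend on $N$.

For (2), let $O_T\subset O$ be the graded cyclic suboperad with coefficients in $T$. The augmentation $T\to k$ that kills the $\alpha_i$ induces a morphism $\varepsilon:O_T\to\End_A$ of graded cyclic operads with multiplication. For $x\in C(A,A)$ of arity $m$ we have $\chi(x)=(1\ot x)(\bar\gamma+\bar\tau)^m$. Hence $\chi(x)\in CH(O_T)$ and $\varepsilon\chi(x)=x$. Now let $x_j\in C(A,A)$ and let $y$ be the element \eqref{action}. Then $\chi(y)=\Phi_c(\chi x_1,\dots,\chi x_q)$ lies in $CH(O_T)$, so $y\in T\ot A$. By property (b), $y=\varepsilon\chi(y)$ is the result of the usual operation on $x_1,\dots,x_q$.

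Finally, give $\alpha_i$ weight $1$ and $\beta_i$ weight $-1$. A monomial of weight $w$ with at most $p$ letters $\beta$ is represented in $\Hom(V^{\ot p+w},V^{\ot p})$. If $x:V^{\ot m}\to V^{\ot p}\ot A$, then the coefficients of $\chi(x)_n$ have total weight $m-p-n$, and contain at most $p+n$ letters $\beta$. Formula \eqref{action} multiplies together the coefficients of components whose arities are bounded in terms of $c$. So for fixed $c$ and $p_1,\dots,p_q$, the operation $\Phi_c$ maps $\bigotimes_j\Hom(V^{\ot m_j},\Omega^{p_j})$ into a single complex $C(A,\Omega^p)$, in arities that tend to infinity with $\sum m_j$. The differential has the same property. The operations therefore extend termwise to products over the $m_j$, and all their identities persist.
\end{proof}

\medskip
{\em The circle action}

Suppose that $A$ is concentrated in degree zero, and choose bases with $\tr(b_ib_j^*)=\delta_{ij}$. Wang's smaller complex $\D(A)$ has the Hochschild cochains in degrees $\ge0$, and the Hochschild chains $V^{\ot p}\ot A$ in degree $-p-1$. There is an embedding $\iota:\D(A)\to\Csg(A)$, which is a quasi-isomorphism when $k$ is a field \cite{Wa,RW}. It is the inclusion on cochains. On chains it is given, up to a sign depending on $p$, by
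$$\iota(w\ot a)=\sum_i\pi b_i\ot w\ot ab_i^*\ \in V^{\ot p+1}\ot A .$$
Wang defines his BV operator on $\D(A)$, as Connes' operator on chains and its dual on cochains. We recover both, apart from a sign in each degree that we do not track.

\begin{prop}\label{bv}
The operator $\Delta$ of $\Csg(A)$ preserves $\D(A)$. It is the dual of Connes' operator on cochains. On chains it is Connes' operator, up to a sign depending only on the degree.
\end{prop}

\begin{proof}
The statement on cochains follows from theorem \ref{main}(2). For $f\in B_{fin}$ let $\xi_f:L\to E$ be the derivation with $\xi_f(\bar\gamma)=\bar f$. It is the linear term of the Taylor series. Property (c) gives
\begin{equation}\label{gradient}
\Tr\big(\Delta(x)f\big)=\pm\,\str\,\xi_f\big((1\ot\tr)x\big).
\end{equation}
Here and below the signs $\pm$ depend only on the degree of $x$.

For $x=\iota(w\ot a)$ with $w\in V^{\ot p}$, the element $(1\ot\tr)x$ is the word $u=\pi a\ot w\in V^{\ot p+1}\subset L$. Write $u=u_0\ot\dots\ot u_p$, and let $\beta_v\in L$ be the map $v:k\to V$. Then $u=\pm\beta_{u_p}\cdots\beta_{u_0}$. For $f=e\ot b$, formula \eqref{inverse} gives $\xi_f(\beta_v)=-\beta_{\pi b}\,e\,\beta_v$. The $\beta_v$ are odd, so the Leibniz rule and the cyclic invariance of $\str$ yield
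$$\str\,\xi_f(u)=\pm\sum_{j=0}^p(-1)^{jp}\,\str\big((\pi b\ot\rho^ju)\,e\big),$$
where $\rho$ shifts the letters cyclically. On the other hand
$$\Tr\big(\iota(u'\ot1)f\big)=\pm\,\str\big((\pi b\ot u')\,e\big)$$
for every word $u'$ of length $p+1$. We conclude that
$$\Delta\iota(w\ot a)=\pm\,\iota\Big(\sum_j(-1)^{jp}\rho^ju\ot1\Big),$$
and the sum is Connes' operator applied to $w\ot a$.
\end{proof}

Wang also phrased his question for $\D(A)$. Homotopy transfer along $\iota$ \cite{BM} answers it in that form.

\begin{cor}
If $A$ is a symmetric algebra over a field, then $\D(A)$ is an algebra over a cofibrant model of the chain operad of the framed little 2-discs.
\end{cor}

\begin{example}
Let $A=k[y]/(y^2)$, with $|y|=0$, $\tr(1)=0$ and $\tr(y)=1$. Then $L=k[\alpha^{\pm1}]$ with $|\alpha|=1$. By \eqref{gradient}, $\Delta$ kills $\alpha^n\ot1$ for all $n$, and kills $\alpha^n\ot y$ for even $n$. For every odd integer $n$ we get $\Delta(\alpha^n\ot y)=\pm n\,\alpha^{n-1}\ot1$. One formula thus covers both the cochains and the chains.
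\end{example}

\begin{example}
The group algebra $kG$ of a nontrivial finite group is symmetric over every commutative ring. Theorem \ref{main} lifts the BV algebra studied in \cite{LWZ} to the chain level, up to the signs of proposition \ref{bv}. It also applies to $\mathbb ZG$.
\end{example}

\begin{example}
A simply connected closed manifold $M$ has a finite-dimensional rational model $A$ with Poincar\'e duality \cite{LS}, and this is a symmetric dg algebra. The cohomology of $\Csg(A)$ is identified additively with the Rabinowitz Floer homology of the unit cotangent bundle. Its product combines algebraic versions of the Chas--Sullivan and Goresky--Hingston products \cite{RW}. By theorem \ref{main} these two products are part of a single framed little 2-discs structure on the chain level.
\end{example}

\section{Higher genus} \label{higher}

In this section $k$ is a field and $A$ is concentrated in degree zero. Tradler and Zeinalian \cite{TZ} proved that the dg prop $\mathcal S$ of cyclic Sullivan chord diagrams acts on the normalized Hochschild complex of every such symmetric algebra. A diagram describes a surface of any genus, with $q\ge1$ inputs and $q'\ge1$ outputs.

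Their operations have the following shape. Regard cochains as multilinear forms, as in example \ref{endo}. Each component of an operation is a finite signed sum of contractions along ribbon graphs with legs, and neither the graphs nor the signs depend on the algebra. The vertices are labelled by components of the inputs $\phi_j$ and by the forms $\tr(b_1\cdots b_n)$. The edges are contracted with the inverse of the pairing. There is one boundary cycle for each output, and it carries a marked leg, which represents the value of that output. All other legs are attached directly to inputs of the $\phi_j$.

\begin{Thm}\label{genus}
The action of $\mathcal S$ on $C(A,A)$ extends to an action on $\Csg(A)$.
\end{Thm}

\begin{proof}
For any graded algebra $R$ put $O_R(n)=R^{\ot n+1}\ot\End_A(n)$, with the factors $R$ placed in the corners of a corolla. We contract elements of $O_R$ along a ribbon graph as follows. The $\End_A$-parts are contracted as usual. The coefficients met between two consecutive legs of a boundary cycle are multiplied in order. Since every boundary cycle has a leg, the result lies in a tensor product $O_R(n_1)\ot\dots\ot O_R(n_{q'})$. So the formulas of \cite{TZ} make sense on the completed tensor powers of $CH(O_R)$.

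If $R$ is an ungraded matrix algebra, then $O_R=\End_{R\ot A}$, and we recover the operations for the symmetric algebra $R\ot A$. In that case they preserve normalized cochains, and on these they satisfy the axioms of an $\mathcal S$-algebra. They also commute with the inner derivations of $R\ot A$, because these preserve the product and the trace.

We claim that the same statements hold for every graded algebra $R$. Precompose with the standard projection onto normalized cochains, which is built from cofaces and codegeneracies. Each statement then asserts the vanishing of a finite sum of terms $P\ot F$. Here $F$ is a linear map between tensor products of copies of $A$ and $A^*$, and $P:R^{\ot a}\to R^{\ot b}$ is a {\em monomial map}: it distributes the $a$ factors into $b$ ordered lists and multiplies each list.

Distinct monomial maps are linearly independent on large matrix algebras. To isolate one of them, substitute consecutive matrix units $E_{j,j+1}$ along each of its lists, using disjoint sets of indices for different lists. In each output take the entry joining the first and the last index of the list, or a diagonal entry at an unused index if the list is empty. This gives $1$ for the chosen map and $0$ for all others. Hence the coefficient of every monomial map in our sum is zero. The sum therefore vanishes for every graded algebra $R$, with Koszul signs, and the claim follows.

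Now take $R=L$. The internal differential of $O=O_L$ is induced by the inner derivation $[\gamma_1,-]$ of $L\ot A$ and by the derivation $[\gamma_0,-]$ of $L$. The first commutes with the operations by the claim, and the second commutes with every monomial map. So $\mathcal S$ acts on the completed tensor powers of the normalized complex of $O$.

Define horizontal and basic elements of these tensor powers as before. The operations preserve horizontal elements, by the description of the unmarked legs, and hence they preserve basic elements. The proof of proposition \ref{basic}, by induction on the total arity, shows that a basic element is determined by its component in $O(0)^{\ot q'}=(L\ot A)^{\ot q'}$. Thus $\chi^{\ot q'}$ identifies $\Csg(A)^{\ot q'}$ with the basic elements, and we obtain the action. Monomial maps commute with the augmentation $T\to k$. As in the proof of theorem \ref{main}(2), it follows that the action restricts to the given one on $C(A,A)$.
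\end{proof}

\medskip
{\em Further directions}

It would be interesting to compare our action with the structures that \cite{BR} attaches to Calabi--Yau structures on the singularity category. For the model of a manifold, one may also ask whether it agrees with the operations of Rabinowitz Floer theory. We have not proved either comparison.

\section{Appendix: comparison with Wang's operations}

We prove proposition \ref{braces}. The statement on cup products holds because $\chi$ is the tensor product of the algebra homomorphism $g\mapsto g[\omega]$ with the identity of $A$.

Let $\psi_j=\chi(y_j)$. The formula defining $\phi\{\psi_1,\dots,\psi_h\}$ makes sense for a cochain $\phi$ with values in any $\Hom(N\ot U,N\ot U')$. Braces and convolution are related by the usual rule
\begin{equation}\label{leibniz}
(\phi\phi')\{\psi_1,\dots,\psi_h\}=\sum_{j=0}^h(-1)^{|\phi'|(|\bar y_1|+\dots+|\bar y_j|)}\,\phi\{\psi_1,\dots,\psi_j\}\,\phi'\{\psi_{j+1},\dots,\psi_h\}.
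\end{equation}
We apply it to the factors of \eqref{chi}. The middle factor $1\ot x$ has arity zero, so its non-empty braces vanish.

The cochain $\omega$ has arities zero and one, so its braces with two or more entries vanish. Put $w_j=\bar y_j[\omega]$. If $y_j:V^{\ot m'}\to V^{\ot p'}\ot A$, then $\omega^{p'+1}=(\omega^{p'}\ot1_V)\omega$ gives
$$\omega\{\psi_j\}=(1\ot\pi)\chi(y_j)=(\omega^{p'}\ot1_V)^{-1}(1\ot\bar y_j)\,\omega^{m'}=\omega\,w_j .$$
Applying \eqref{leibniz} to $\omega^{-1}\omega=1$, we find by induction that
$$\omega^{-1}\{\psi_1,\dots,\psi_j\}=(-1)^j\,w_1\cdots w_j\,\omega^{-1}.$$

Write $\omega_i=\omega\ot1^{\ot i}$, so that $\omega^m=\omega_{m-1}\cdots\omega_0$ and $(\omega^p)^{-1}=\omega_0^{-1}\cdots\omega_{p-1}^{-1}$. For $g\in L$ the definition of $g[\omega]$ gives
$$(g[\omega]\ot1^{\ot i})\,\omega^i=\omega^i\,(\sigma^ig)[\omega].$$
This allows us to move each $w_j$ to the outside of the product. A factor $\omega_i$ receives at most one entry of the braces, and a factor $\omega_i^{-1}$ receives any number of them. We obtain
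\begin{align*}
\omega^m\{\psi_{j+1},\dots,\psi_h\}&=\sum_{m>i_{j+1}>\dots>i_h\ge0}\omega^m\,\big(\sigma^{i_{j+1}}(\bar y_{j+1})\cdots\sigma^{i_h}(\bar y_h)\big)[\omega],\\
(\omega^p)^{-1}\{\psi_1,\dots,\psi_j\}&=(-1)^j\sum_{0\le i_1\le\dots\le i_j<p}\big(\sigma^{i_1}(\bar y_1)\cdots\sigma^{i_j}(\bar y_j)\big)[\omega]\,(\omega^p)^{-1}.
\end{align*}
Substitute these expressions into \eqref{leibniz} for the product \eqref{chi}. The middle factor contributes the sign $(-1)^{|x|(|\bar y_1|+\dots+|\bar y_j|)}$. Since $\chi$ is multiplicative, the result is $\chi$ applied to the right hand side of \eqref{wang}. Hence
$$\chi(x)\{\chi y_1,\dots,\chi y_h\}=\chi\big(x\{y_1,\dots,y_h\}\big).$$
As $\chi$ is injective, this also shows that \eqref{wang} is independent of the representative of $x$ in the generality considered here. \qed

\end{document}
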